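\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\spn}{\overline{\mathrm{span}}}

\title{Noise recovery for L\'evy-driven CARMA processes\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrazzano and Fuchs proved that the rescaled partial sums of the innovations of a sampled continuous-time autoregressive moving average (CARMA) process converge in $L^2$ to the driving L\'evy process, as the grid is refined, exactly when the model is invertible. We give a short Hilbert space proof of both implications. Up to scalar factors, the estimator and its target are the discrete and the continuous version of the same forecast revision, and the factors are eliminated by taking norms. No asymptotic expansion of the sampled model and no Fourier analysis is needed. In the second part we adapt the argument to all causal square-integrable kernels.
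\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary: 60G10, 60G51. Secondary: 60G25, 62M10.

\vspace{0.2cm}
\noindent\emph{Keywords:} CARMA process, high-frequency data, L\'evy process, linear prediction, noise recovery.

\section{Introduction}

Data recorded at high frequency are often described by a model in continuous time whose random input cannot be observed. A standard choice is a continuous-time moving average (CMA)
\[
Y_t=\int_{-\infty}^{t} g(t-u)\,dL_u,\quad t\in\bbr,
\]
with kernel $g$ and driving L\'evy process $L$. Kernels with a rational Laplace transform give the CARMA processes (see \cite{Doob} for the Gaussian case and \cite{Br,BrLi} for L\'evy noise). To choose a model for $L$, one would like to reconstruct its increments from the samples $Y_{n\Delta}$, $n\in\bbz$.

Reconstructions that use the orders and coefficients of the CARMA model were given by \cite{BDY} and \cite{BS}. \cite{FF} showed that one can instead add up the rescaled innovations of the sampled sequence, which requires no order selection. Their main theorem says that this estimator is $L^2$-consistent as $\Delta\downarrow0$ if and only if the model is invertible. Their proof, the only one we know of, works in the frequency domain. It starts from the asymptotic spectral factorisation of \cite{BFK}, locates the zeroes of a family of auxiliary polynomials by induction, and builds an integrable majorant through separate estimates on six frequency ranges.

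In this paper we prove the same theorem without any of these steps. Consider the change, between times $0$ and $t$, in the best linear forecast of the integrated future of $Y$. For an invertible model observed continuously, this change is a positive multiple of $L_t$. Its analogue for the sampled sequence is a non-negative multiple of the estimator. Forecasts converge as the grid is refined, and since the variance of the estimator tends to that of $L_t$, the two multiples agree in the limit. For a non-invertible model we write down one random variable that is uncorrelated with the observations up to time $t$ but correlated with $L_t$.

The ingredients have a long history. Extracting a martingale from revisions of long-run forecasts is the idea of \cite{Gordin} and \cite{BN}; see \cite{Cochrane} for a continuous-time account. Exponentially weighted forecasts, which we use for general kernels, appear in \cite{Knight}. The convergence of predictors and of moving average coefficients under ever finer sampling was studied by \cite{Marcet}. We claim no novelty for our two auxiliary lemmas, which we prove in full. The contribution is the observation that these simple facts and a comparison of norms give the whole recovery theorem.

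The paper is organised as follows. Section~\ref{sec:prelim} introduces the model, its sampled version and the associated linear spaces. Section~\ref{sec:recovery} states the recovery theorem and explains the idea of the proof. Section~\ref{sec:CMA}, which is not needed for that theorem, treats general kernels. The appendix contains the complete proof of Theorem~\ref{thm:main}, followed by the two lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite-variance CARMA processes}

Let $L=\{L_t\}_{t\in\bbr}$ be a L\'evy process with $L_0=0$, $\bbe L_1=0$ and $\bbe L_1^2=1$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Limits, series and time integrals of random variables are taken in this space. The map $f\mapsto\int f\,dL$ is an isometry from $L^2(\bbr)$ into $L^2(\Omega)$.

Fix integers $0\le q<p$, a constant $\sigma>0$ and real polynomials without common zeroes,
\[
a(z)=z^p+a_1z^{p-1}+\dots+a_p=\prod_{j=1}^p(z-\lambda_j),\qquad
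b(z)=\sum_{j=0}^{q}b_jz^j=\prod_{j=1}^q(z+\mu_j).
\]
Our hypothesis on them is that of \cite{FF}.

\begin{Assumption}\label{ass}
\textup{(i)} $\Re(\lambda_j)<0$ for $j=1,\dots,p$. \quad\textup{(ii)} $\Re(\mu_j)\ne0$ for $j=1,\dots,q$.
\end{Assumption}

Let $A$ be the $p\times p$ companion matrix with ones on the superdiagonal, last row $(-a_p,\dots,-a_1)$ and zeroes elsewhere, and let $\mathbf{e}_p=(0,\dots,0,1)^\top$. The stationary, mean-square continuous state process
\[
\bX_t=\big(X^{(0)}_t,\dots,X^{(p-1)}_t\big)^\top:=\int_{-\infty}^t e^{A(t-u)}\mathbf{e}_p\,dL_u
\]
satisfies
\begin{equation}\label{state}
\bX_s-\bX_r=A\int_r^s\bX_u\,du+\mathbf{e}_p(L_s-L_r),\quad r<s.
\end{equation}
The CARMA$(p,q)$ process is
\begin{equation}\label{CMA}
Y_t:=\sigma\sum_{j=0}^qb_jX^{(j)}_t=\int_{-\infty}^tg(t-u)\,dL_u,\quad t\in\bbr,
\end{equation}
where $g(t)=\sigma(b_0,\dots,b_q,0,\dots,0)\,e^{At}\mathbf{e}_p$ for $t>0$ and $g(t)=0$ for $t\le0$ (cf.~\cite{BrLi}). The kernel decays exponentially. Since $(zI-A)^{-1}\mathbf{e}_p=(1,z,\dots,z^{p-1})^\top/a(z)$, its Laplace transform is
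\begin{equation}\label{laplace}
G(z):=\int_0^\infty e^{-zt}g(t)\,dt=\sigma\frac{b(z)}{a(z)},\quad \Re(z)\ge0.
\end{equation}

\subsection{The sampled process and its linear past}

For $\Delta>0$ put $Y^\Delta_n:=Y_{n\Delta}$ and $\Phi_\Delta(z):=\prod_{j=1}^p(1-e^{\Delta\lambda_j}z)$, and let $B$ be the backshift operator. The sequence $\Phi_\Delta(B)Y^\Delta$ is stationary and $(p-1)$-dependent (\cite{BrLi}, Lemma~2.1), hence a moving average. As in \cite{FF}, the noise $Z^\Delta$ is defined by its minimum-phase representation
\begin{equation}\label{ARMA}
\Phi_\Delta(B)Y^\Delta_n=\Theta_\Delta(B)Z^\Delta_n,\quad n\in\bbz,\qquad \{Z^\Delta_n\}\sim\mathrm{WN}(0,\sigma_\Delta^2).
\end{equation}
Here $\sigma_\Delta>0$, and $\Theta_\Delta$ is a real polynomial with $\Theta_\Delta(0)=1$ and no zero in the open unit disc. We shall need nothing else about $\sigma_\Delta$ or $\Theta_\Delta$. As $\Phi_\Delta$ has no zero in the closed unit disc,
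\begin{equation}\label{Wold}
Y^\Delta_n=\sum_{j=0}^\infty\psi^\Delta_jZ^\Delta_{n-j},\qquad
\Psi_\Delta(z):=\sum_{j=0}^\infty\psi_j^\Delta z^j=\frac{\Theta_\Delta(z)}{\Phi_\Delta(z)},
\end{equation}
with $\sum_j|\psi^\Delta_j|<\infty$. We set $\psi_j^\Delta:=0$ for $j<0$.

The linear pasts of the samples, of the process and of the noise are
\begin{gather*}
\cH^\Delta_t:=\spn\{Y_{k\Delta}:k\in\bbz,\ k\Delta\le t\},\qquad
\cH_t:=\spn\{Y_s:s\le t\},\\
\cL_t:=\spn\{L_s-L_r:r<s\le t\}.
\end{gather*}
Clearly $\cH_t^\Delta\subseteq\cH_t\subseteq\cL_t$. We denote the orthogonal projections onto $\cH^\Delta_t$ and $\cH_t$ by $P^\Delta_t$ and $P_t$.

\section{Noise recovery}\label{sec:recovery}

The estimator of $L_t$ proposed in \cite{FF} is
\begin{equation}\label{estimator}
S^\Delta_t:=\sum_{i=1}^{\lfloor t/\Delta\rfloor}\bar L^\Delta_i,\qquad
\bar L^\Delta_i:=\frac{\sqrt\Delta}{\sigma_\Delta}Z^\Delta_i .
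\end{equation}
To see why it should work, note that the innovation $Z_i^\Delta$ changes the forecast of $Y^\Delta_k$ by $\psi^\Delta_{k-i}Z^\Delta_i$. Summed over $k$, the change is $\Psi_\Delta(1)Z_i^\Delta$, with a weight that does not depend on $i$. So the total revision of all forecasts between times $0$ and $t$ is proportional to $S^\Delta_t$. In continuous time the same computation gives $G(0)L_t$, provided that observing $Y$ reveals $L$. The next condition guarantees this.

\begin{defn}
We call the CARMA process invertible if $\Re(\mu_j)>0$ for $j=1,\dots,q$, that is, if every zero of $b$ lies in the open left half-plane.
\end{defn}

The following result is Theorem~3.2 of \cite{FF}. We prove it in the appendix.

\begin{thm}\label{thm:main}
Let $Y$ be a finite-variance CARMA$(p,q)$ process satisfying Assumption~\ref{ass}. Then
\begin{equation}\label{claim}
S^\Delta_t\overset{L^2}{\longrightarrow}L_t\quad\text{as }\Delta\downarrow0,\qquad t\in(0,\infty),
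\end{equation}
if and only if $Y$ is invertible.
\end{thm}

\begin{oss}
\begin{itemize}
\item[(i)] The zeroes of $a$ and $b$ may be complex and may be repeated. Like the original proof, ours remains valid for any centred $L$ with orthogonal increments and $\|L_s-L_r\|^2=|s-r|$.
\item[(ii)] The proof of necessity applies to every estimator in $\cH_t$. If $b(\nu)=0$ and $\Re(\nu)>0$, then the Cauchy--Schwarz inequality and Eq.~\eqref{witness} below give
\begin{equation}\label{lower}
\|S-L_t\|^2\ge\frac{2\Re(\nu)}{|\nu|^2}\,\big|1-e^{-\nu t}\big|^2>0,\quad S\in\cH_t,\ t>0.
\end{equation}
\end{itemize}
\end{oss}

\begin{example}[Non-invertible CARMA$(2,1)$ process]
Let $b(z)=z-\nu$ with $\nu>0$, and let $a$ have two distinct negative zeroes. By Example~3.4 of \cite{FF}, the mean square error of $S_t^\Delta$ tends to $4(e^{-\nu t}+\nu t-1)/\nu$. The bound \eqref{lower} equals $2(1-e^{-\nu t})^2/\nu$. Both expressions are asymptotic to $2\nu t^2$ as $t\downarrow0$, so the bound is sharp to leading order.
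\end{example}

\section{Noise recovery for general moving averages}\label{sec:CMA}

In Remark~3.3(iv) of \cite{FF} it is suggested that the recovery result extends beyond the CARMA class. We now determine for which causal kernels it does. Let $g\ne0$ be any real function in $L^2(\bbr)$ that vanishes on $(-\infty,0]$. Define $Y$ by the integral in \eqref{CMA}, and $G(z)$ for $\Re(z)>0$ by the integral in \eqref{laplace}. The process $Y$ is mean-square continuous because translation is continuous in $L^2(\bbr)$.

Since $\bigcap_t\cH^\Delta_t\subseteq\bigcap_t\cL_t=\{0\}$, the Wold decomposition of $Y^\Delta$ has no deterministic part (\cite{BD}, Theorem~5.7.1). That is, $Y_n^\Delta=\sum_{j\ge0}\psi_j^\Delta Z^\Delta_{n-j}$ with $\psi^\Delta_0=1$ and $\sum_j(\psi_j^\Delta)^2<\infty$, where $Z^\Delta$ is a white noise of variance $\sigma_\Delta^2>0$ and $\cH_t^\Delta=\spn\{Z_k^\Delta:k\Delta\le t\}$. We define $S^\Delta_t$ by \eqref{estimator} and put $\Psi_\Delta(z):=\sum_j\psi^\Delta_jz^j$ for $|z|<1$. The kernel need not be integrable, so we discount the future.

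\begin{thm}\label{thm:CMA}
In this setting, \eqref{claim} holds if and only if $\cH_t=\cL_t$ for all $t\in\bbr$ and $G(1)>0$.
\end{thm}

\begin{proof}
Suppose that $\cH_t=\cL_t$ for all $t$. We show that $G(1)\neq0$ and that $S^\Delta_t\to\mathrm{sgn}(G(1))L_t$. The non-zero element $\int_{-\infty}^0e^u\,dL_u$ of $\cH_0$ has covariance $e^sG(1)$ with $Y_s$, $s\le0$, so $G(1)\ne0$. Likewise, for $0<r<1$, the non-zero element $\sum_{j\ge0}r^jZ^\Delta_{-j}$ of $\cH_0^\Delta$ has covariance $\sigma_\Delta^2r^k\Psi_\Delta(r)$ with $Y^\Delta_{-k}$, $k\ge0$. Thus $\Psi_\Delta$ has no zero on $(0,1)$, and it is positive there because $\Psi_\Delta(0)=1$.

By mean-square continuity and dominated convergence,
\[
U^\Delta:=\Delta\sum_{k=1}^\infty e^{-k\Delta}Y_{k\Delta}\longrightarrow U:=\int_0^\infty e^{-s}Y_s\,ds .
\]
For $t>0$ put $M^\Delta_t:=\sum_{i=1}^{\lfloor t/\Delta\rfloor}e^{-i\Delta}\bar L_i^\Delta$ and $M_t:=\int_0^te^{-u}\,dL_u$. Projecting the two moving average representations gives
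\[
(P^\Delta_t-P^\Delta_0)U^\Delta=d_\Delta M^\Delta_t,\qquad (P_t-P_0)U=G(1)M_t,
\]
with $d_\Delta:=\sqrt\Delta\,\sigma_\Delta\Psi_\Delta(e^{-\Delta})>0$. Lemma~\ref{lem:proj} yields $d_\Delta M_t^\Delta\to G(1)M_t$. As $\|M^\Delta_t\|\to\|M_t\|>0$, we get $d_\Delta\to|G(1)|$ and hence $M^\Delta_t\to\mathrm{sgn}(G(1))M_t$. The weights are removed by the identities
\[
S^\Delta_t=e^tM^\Delta_t-\int_0^te^sM^\Delta_s\,ds,\qquad L_t=e^tM_t-\int_0^te^sM_s\,ds,
\]
in which we may pass to the limit since $\|M^\Delta_s\|\le1$.

It remains to show that \eqref{claim} implies $\cH_t=\cL_t$. Under \eqref{claim} we have $L_t\in\cH_t$ for all $t>0$. The isometry $\int f(u)\,dL_u\mapsto\int f(u-r)\,dL_u$ maps $Y_s$ to $Y_{s+r}$ and $L_t$ to $L_{t+r}-L_r$. Therefore $L_{t+r}-L_r\in\cH_{t+r}$ for all $r\in\bbr$ and $t>0$, as required.
\end{proof}

\begin{oss}
The condition $\cH_t=\cL_t$ is called invertibility in the causal sense by \cite{Sauri}. By the Beurling--Lax theorem (\cite{Lax}) it holds exactly when $G$ is an outer function in the Hardy space $H^2$ of the right half-plane. It is not enough that $G$ has no zeroes: for $g(t)=e^{1-t}\mathbf{1}_{(1,\infty)}(t)$ we have $G(z)=e^{-z}/(z+1)$, but $\cH_t\subseteq\cL_{t-1}$.
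\end{oss}

\appendix
\section{Proof of Theorem~\ref{thm:main} and auxiliary results}

The proof uses two elementary lemmas, given after it. Lemma~\ref{lem:proj} says that $P_t^\Delta\to P_t$ strongly. Lemma~\ref{lem:span} says that $\cH^\Delta_t$ is spanned by the $Z^\Delta_k$ with $k\Delta\le t$, and that $\cH_t=\cL_t$ in the invertible case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$ and let $n:=\lfloor t/\Delta\rfloor$.

\emph{Sufficiency.} Let $Y$ be invertible, and put $Q^\Delta:=P^\Delta_t-P^\Delta_0$ and $Q:=P_t-P_0$. By Lemma~\ref{lem:span}, $Q^\Delta$ is the orthogonal projection onto the span of $Z^\Delta_1,\dots,Z^\Delta_n$, and $Q$ is the orthogonal projection onto the closed span of the increments of $L$ in $[0,t]$. Hence, by \eqref{Wold} and \eqref{CMA},
\[
Q^\Delta Y_{k\Delta}=\sum_{i=1}^n\psi^\Delta_{k-i}Z^\Delta_i,\qquad QY_s=\int_0^tg(s-u)\,dL_u .
\]
Summing over $k\ge1$ and integrating over $s>0$, respectively, we obtain
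\begin{equation}\label{key}
\Delta\sum_{k=1}^\infty Q^\Delta Y_{k\Delta}=c_\Delta S^\Delta_t,\qquad
\int_0^\infty QY_s\,ds=c\,L_t,
\end{equation}
where
\[
c_\Delta:=\sqrt\Delta\,\sigma_\Delta\frac{\Theta_\Delta(1)}{\Phi_\Delta(1)}\ge0,\qquad c:=\sigma\frac{b(0)}{a(0)}>0 .
\]
The signs are as stated because $\Theta_\Delta/\Phi_\Delta$ equals one at the origin and is real, continuous and free of zeroes on $[0,1)$, while $a$ and $b$ are real, monic and free of zeroes on $[0,\infty)$.

With $s_\Delta:=\lceil s/\Delta\rceil\Delta$, the first expression in \eqref{key} equals $\int_0^\infty Q^\Delta Y_{s_\Delta}\,ds$. For each $s$ the integrand tends to $QY_s$, by Lemma~\ref{lem:proj} and mean-square continuity. Since the range of $Q^\Delta$ lies in $\cH_t=\cL_t$ and $s_\Delta\ge s$, we also have
\[
\|Q^\Delta Y_{s_\Delta}\|\le\|P_tY_{s_\Delta}\|\le\Big(\int_{s-t}^\infty g(u)^2\,du\Big)^{1/2}.
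\]
This bound is integrable over $s>0$, as $g$ decays exponentially. Dominated convergence now gives
\[
c_\Delta S^\Delta_t\longrightarrow c\,L_t .
\]
Take norms. Because $\|S^\Delta_t\|^2=n\Delta\to t=\|L_t\|^2$ and $c_\Delta\ge0$, it follows that $c_\Delta\to c>0$. Therefore $S^\Delta_t\to L_t$.

\emph{Necessity.} If $Y$ is not invertible, then by Assumption~\ref{ass}(ii) the polynomial $b$ has a zero $\nu$ with $\Re(\nu)>0$. The square-integrable, possibly complex, random variable $W:=\int_{-\infty}^te^{\nu u}\,dL_u$ satisfies, by \eqref{laplace},
\begin{equation}\label{witness}
\bbe[WY_s]=e^{\nu s}G(\nu)=0\quad(s\le t),\qquad
\bbe[WL_t]=\frac{e^{\nu t}-1}{\nu}\ne0 .
\end{equation}
Thus $L_t$ lies outside the closed space $\cH_t$. By Lemma~\ref{lem:span}(i) this space contains every $S^\Delta_t$, so \eqref{claim} fails for every $t>0$.
\end{proof}

We turn to the two lemmas. The first uses only the mean-square continuity of $Y$.

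\begin{lem}\label{lem:proj}
For all $t\in\bbr$ and $V\in L^2(\Omega)$ we have $P^\Delta_tV\to P_tV$ as $\Delta\downarrow0$.
\end{lem}

\begin{proof}
Since $P_t^\Delta=P_t^\Delta P_t$, we may assume that $V\in\cH_t$. Projections are linear contractions, so it suffices to treat $V=Y_s$ with $s\le t$. In that case $Y_{\lfloor s/\Delta\rfloor\Delta}\in\cH^\Delta_t$, whence
$\|Y_s-P^\Delta_tY_s\|\le\|Y_s-Y_{\lfloor s/\Delta\rfloor\Delta}\|\to0$.
\end{proof}

The second lemma is the familiar meaning of invertibility; compare Proposition~4.4.1 of \cite{BD} for (i), and \cite{BDY,BS} for (ii). One argument proves both parts.

\begin{lem}\label{lem:span}
Let $Y$ be a CARMA process satisfying Assumption~\ref{ass}, and let $t\in\bbr$.
\begin{itemize}
\item[(i)] $\cH^\Delta_t=\spn\{Z^\Delta_k:k\Delta\le t\}$ for every $\Delta>0$.
\item[(ii)] If $Y$ is invertible, then $\cH_t=\cL_t$.
\end{itemize}
\end{lem}

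\begin{proof}
In both parts the left-hand space is contained in the right-hand one, by \eqref{Wold} and \eqref{CMA}. So we take $V\in L^2(\Omega)$ orthogonal to the former and show that it is orthogonal to the latter.

(i) Put $u_k:=\bbe[VZ^\Delta_k]$. By \eqref{ARMA}, $\Theta_\Delta(B)u_k=0$ for $k\Delta\le t$, and by Bessel's inequality $u_k\to0$ as $k\to-\infty$. The operator $\Theta_\Delta(B)$ is a product of factors $1-\zeta B$ with $|\zeta|\le1$. If a sequence $v$ tends to zero at $-\infty$ and $(1-\zeta B)v_k=0$ for $k\Delta\le t$, then $v_k=\zeta^mv_{k-m}\to0$ as $m\to\infty$, so $v_k=0$ for these $k$. Removing the factors one at a time gives $u_k=0$ for $k\Delta\le t$.

(ii) Put $f(s):=\bbe[VX^{(0)}_s]$. By the first $p-1$ rows of \eqref{state}, $f$ has the continuous derivatives $f^{(j)}(s)=\bbe[VX^{(j)}_s]$, $0\le j\le p-1$, and these are bounded by stationarity. With $D=d/ds$, Eq.~\eqref{CMA} gives $\sigma b(D)f(s)=\bbe[VY_s]=0$ for $s\le t$. The operator $b(D)$ is a product of $q\le p-1$ factors $D+\mu$ with $\Re(\mu)>0$. If $v$ is bounded and $(D+\mu)v=0$ on $(-\infty,t]$, then $v(s)=e^{-\mu r}v(s-r)\to0$ as $r\to\infty$, so $v=0$ there. Removing the factors one at a time shows that $f$, and hence its derivatives, vanish on $(-\infty,t]$. Thus $V$ is orthogonal to all components of $\bX_s$, $s\le t$. By the last row of \eqref{state}, it is orthogonal to $L_s-L_r$ for $r<s\le t$.
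\end{proof}

\end{document}
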